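\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lema}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ccG}{\mathcal{G}}
\newcommand{\ccH}{\mathcal{H}}
\newcommand{\va}{\varepsilon}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}

\begin{document}

\title{\bf A short proof of the small cover theorem for positive canonical processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bednorz, Martynek and Meller showed that the set on which the supremum of a positive canonical process exceeds a multiple of its mean can be covered by orthants of small total probability. We give a short, self-contained proof based on Bessel's inequality and one explicit polynomial. It uses no fragments, and it has the Park--Pham theorem on selector processes as a consequence rather than as an ingredient. It applies to all independent non-negative random variables, with no tail assumption. We also correct the range of one hypothesis in the original statement.\\
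\textbf{\textit{Keywords:}} expected suprema, positive processes, small covers.\\
\textbf{\textit{AMS MSC 2010:}} 60G17, 60E15.
\end{abstract}

\section{Introduction}
By the Majorizing Measure Theorem \cite{T87}, the event that the supremum of a Gaussian process is much larger than its mean lies in a union of half-spaces whose probabilities have a small sum. Talagrand \cite{T10} conjectured an analogue for positive selector processes. Let $\delta_1,\ldots,\delta_d$ be independent Bernoulli variables with mean $p$, and let $T\subset[0,\infty)^d$. The conjecture asks for a numerical constant $L$ and a family $\ccG$ of subsets of $\{1,\ldots,d\}$ such that
\begin{equation}\label{eq:sel}
\Big\{\sup_{t\in T}\sum_i t_i\delta_i\gs L\,\E\sup_{t\in T}\sum_i t_i\delta_i\Big\}\subset\bigcup_{W\in\ccG}\{\forall_{i\in W}\ \delta_i=1\},\qquad \sum_{W\in\ccG}p^{|W|}\ls\frac12 .
\end{equation}
Park and Pham \cite{PP} proved it by their method of minimum fragments, and Bednorz, Martynek and Meller \cite{BMM1} simplified the argument. In \cite{BMM2} the latter authors replaced $\delta_i$ by $f_i(X_i)$, where the $f_i$ are increasing and the $X_i$ are i.i.d.\ variables satisfying a tail condition. Their proof assigns a truncation level and a minimal witness to every pair consisting of a point and a bad sample. Most of the work goes into comparing and counting these witnesses.

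The fragment method was taken further by Pham \cite{Ph}, and then in OpenAI's proof that integral and fractional expectation thresholds are equivalent \cite{OA2}, which Fischer and Person \cite{FP} streamlined. A second approach uses biased Fourier analysis. Building on work of Friedgut \cite{Fr} and others, Li \cite{Li} applied it to the fractional form of Talagrand's discrete convexity conjecture. OpenAI \cite{OA1} then proved the full conjecture, which gives \eqref{eq:sel} with $L=2^{150}$. The cover in \cite{OA1} has two parts. The first consists of the sets that carry a large Fourier coefficient, and is small by Parseval's identity. The second handles the remaining coefficients, through a signed identity for $32$ copies of the sample and a randomized covering lemma applied at every scale.

The purpose of this paper is to give a simple proof of the main theorem of \cite{BMM2}. The new observation is that for suprema of positive processes \emph{the large coefficients alone form a cover}. This follows from Lemma \ref{lem:key}, which is proved by taking the expectation of a single polynomial: the probability that heads ever lead in a sequence of coin tosses. No minimal objects are chosen or counted, and the cover is given by a formula. The argument needs nothing but independence. It therefore removes the tail condition and includes arbitrary non-identical distributions, a case that is named as a goal in \cite[Section 1]{BMM1} and that the argument of \cite{BMM2} does not reach.

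Several ingredients come from earlier work. The use of large coefficients, with Parseval's identity bounding their cost, is the first part of the construction in \cite{OA1}. Our orthogonal functions are the classical Helmert contrasts \cite{La}. Ordering the weights and asking that a fixed fraction of every initial segment be captured appears in \cite{BMM1} and, with the summation by parts that we use, in \cite{FP}. Thinning by Jensen's inequality is a standard step, see e.g.\ \cite{BMM1}. Everything we need from these sources is proved below.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec:main} contains the statements. In Section \ref{sec:app} we deduce the theorem of \cite{BMM2} and \eqref{eq:sel} from our general result, Theorem \ref{thm:main}. Section \ref{sec:pmain} reduces that result to a discrete one, which is proved in Section \ref{sec:pdisc}.

\medskip
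\noindent\textbf{Notation.} We write $\R_0=[0,\infty)$, $\N_0=\{0,1,\ldots\}$ and $[d]=\{1,\ldots,d\}$. As in \cite{BMM2}, the coordinates of a point $x$ are $x(i)$, while coefficients and random variables carry subscripts. Inequalities between vectors are coordinatewise. The set $T\subset\R_0^d$ is always bounded and contains a non-zero vector, and
\[\varphi(x):=\sup_{t\in T}\sum_{i=1}^d t_i\,x(i),\qquad x\in\R_0^d.\]
The function $\varphi$ is finite, convex, positively homogeneous and non-decreasing in each coordinate.

\section{Main results}\label{sec:main}

\begin{theo}\label{thm:main}
Fix $\delta\in(0,1)$ and $a\in(0,\infty)^d$. Let $Y_1,\ldots,Y_d$ be independent non-negative random variables with $S:=\E\varphi(Y_1,\ldots,Y_d)<\infty$. Then there is a countable family $\ccG$ of pairs $(x_\ast,W)$, where $x_\ast\in\R_0^d$ and $W\subset[d]$, such that
\begin{align}
&\forall_{(x_\ast,W)\in\ccG}\ \forall_{i\in W}\quad x_\ast(i)\gs a(i),\label{eq:floor}\\
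&\Big\{x\in\R_0^d:\ \varphi(x)>\frac{576}{\delta}S+8\varphi(a)\Big\}\subset\bigcup_{(x_\ast,W)\in\ccG}\{x:\ \forall_{i\in W}\ x(i)\gs x_\ast(i)\},\label{eq:cover}\\
&\sum_{(x_\ast,W)\in\ccG}\P\big(\forall_{i\in W}\ Y_i\gs x_\ast(i)\big)\ls\delta.\label{eq:small}
\end{align}
\end{theo}

\noindent The choice $Y_i=f_i(X_i)$ gives the theorem of Bednorz, Martynek and Meller \cite[Theorem 2.1]{BMM2}.

\begin{theo}\label{thm:bmm}
Fix $\delta\in(0,1)$, $K\gs1$ and $C'>1$. Let $X_1,\ldots,X_d$ be i.i.d.\ non-negative random variables with mean $\mu\in(0,\infty)$. Let $f_1,\ldots,f_d:\R_0\to\R_0$ be strictly increasing, and suppose that for every $i$
\begin{align}
&\forall_{x\gs\mu}\quad f_i(2x)\ls C'f_i(x),\label{eq:doubling}\\
&\E f_i(X_1)\gs f_i(\mu)/C'.\label{eq:mean}
\end{align}
Put $L=577/\delta+8(C')^{1+\lceil\log_2K\rceil}$. Then there is a family $\ccG$ of pairs $(x_\ast,W)$ such that
\begin{align}
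&\forall_{(x_\ast,W)\in\ccG}\ \forall_{i\in W}\quad x_\ast(i)\gs f_i(K\mu),\label{eq:bfloor}\\
&\Big\{x\in\R_0^d:\ \sup_{t\in T}\sum_{i=1}^d t_if_i(x(i))\gs L\,\E\sup_{t\in T}\sum_{i=1}^d t_if_i(X_i)\Big\}\nonumber\\
&\hspace{3cm}\subset\bigcup_{(x_\ast,W)\in\ccG}\{x:\ \forall_{i\in W}\ f_i(x(i))\gs x_\ast(i)\},\label{eq:bcover}\\
&\sum_{(x_\ast,W)\in\ccG}\P\big(\forall_{i\in W}\ f_i(X_i)\gs x_\ast(i)\big)\ls\delta.\label{eq:bsmall}
\end{align}
Without assumption \eqref{eq:doubling}, the same holds with $f_i(\mu)$ in place of $f_i(K\mu)$ in \eqref{eq:bfloor}.
\end{theo}

\noindent In \cite{BMM2} it is also assumed that $\P(X_i\gs s)\gs C\,\P(X_i\gs2s)$ for some $C>1$ and all $s\gs K\mu$, and $L$ depends on $C$. This condition forces $\mu>0$, and we have no other use for it. Our convention on $T$ is tacit in \cite{BMM2}. It only excludes the cases where the inequality in \eqref{eq:bcover} degenerates to $0\gs0$ or $\infty\gs\infty$. The one remaining difference is a necessary correction.

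\begin{rema}\label{rem:range}
In \cite{BMM2}, condition \eqref{eq:doubling} is printed with the range $x\gs K\mu$. The proof there uses it from $x=\mu$ on, in the estimate $f_i(2^l\mu)\ls(C')^lf_i(\mu)$. For $K=1$ the two ranges agree. For $K>1$ the printed hypotheses still give \eqref{eq:bcover} and \eqref{eq:bsmall}, by the last sentence of Theorem \ref{thm:bmm}, but they do not allow one to require \eqref{eq:bfloor} as well.

To see this, take $d=1$, $T=\{1\}$, $K=3$, $X_1$ uniform on $[0,2]$, and
\[f_1(x)=x+m\min\{(x-2)_+,1\},\qquad m>0.\]
Then $\mu=f_1(\mu)=\E f_1(X_1)=1$, and the printed hypotheses hold with $C=C'=2$ for every $m$. If $m\gs2L$, the point $x=5/2$ has to be covered. Since $f_1(5/2)<f_1(K\mu)$, under \eqref{eq:bfloor} only a pair with $W=\emptyset$ can cover it, and such a pair violates \eqref{eq:bsmall}.
\end{rema}

\noindent When no lower bound on the thresholds is prescribed, the constant depends on $\delta$ alone.

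\begin{coro}\label{cor:ind}
Let $\delta$, $Y_1,\ldots,Y_d$ and $S$ be as in Theorem \ref{thm:main}, with $S>0$. Then the set $\{x\in\R_0^d:\varphi(x)\gs577S/\delta\}$ is covered, in the sense of \eqref{eq:cover}, by a family satisfying \eqref{eq:small}. In particular, \eqref{eq:sel} holds with $L=1154$.
\end{coro}

\noindent The order $1/\delta$ is optimal. Indeed, if $d=1$, $T=\{1\}$ and $Y_1$ is a Bernoulli variable with mean slightly larger than $\delta$, then no family satisfying \eqref{eq:small} covers the point $x=1$.

\section{Applications}\label{sec:app}

\begin{proof}[Proof of Theorem \ref{thm:bmm}]
Let $Y_i=f_i(X_i)$ and $S=\E\varphi(Y_1,\ldots,Y_d)$. If $S=\infty$, there is nothing to cover. Otherwise put $a(i)=f_i(K\mu)>0$, $l=\lceil\log_2K\rceil$ and $D=(C')^{l+1}$. By \eqref{eq:doubling} and \eqref{eq:mean},
\[a(i)\ls f_i(2^l\mu)\ls(C')^lf_i(\mu)\ls D\,\E Y_i .\]
Hence $0<\varphi(a)\ls D\sup_{t\in T}\E\sum_it_iY_i\ls DS$, and so $LS>576S/\delta+8\varphi(a)$. Take the family from Theorem \ref{thm:main} and apply \eqref{eq:cover} to the points $(f_i(x(i)))_{i\ls d}$. This gives \eqref{eq:bfloor}--\eqref{eq:bsmall}. The last assertion follows from the case $K=1$, in which $l=0$ and \eqref{eq:doubling} is not used.
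\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ind}]
Apply Theorem \ref{thm:main} with $a$ so small that $8\varphi(a)<S$. To obtain \eqref{eq:sel}, take $Y_i=\delta_i$ and $\delta=1/2$, and discard the pairs with $x_\ast(i)>1$ for some $i\in W$, since they cover no point of $\{0,1\}^d$. For the other pairs, $0<x_\ast(i)\ls1$ on $W$, so $\delta_i\gs x_\ast(i)$ means $\delta_i=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:pmain}
We first state the discrete result. For $k\in\N_0^d$ let $W(k):=\{i:k(i)\gs1\}$.

\begin{theo}\label{thm:disc}
Let $N=(N_1,\ldots,N_d)$ have independent coordinates with values in $\N_0$, each value having positive probability. Let $A\subset\N_0^d$ satisfy $\P(N\in A)\gs1/2$. Then there is a set $\ccH\subset\N_0^d\setminus\{0\}$ with
\begin{equation}\label{eq:cost}
\sum_{k\in\ccH}\ \prod_{i\in W(k)}\frac{\P(N_i=k(i))}{36}\ls1
\end{equation}
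and with the following property. If $n\in\N_0^d$ and no $k\in\ccH$ satisfies $k\ls n$, then for every $\lambda\in\R_0^d$ there is $y\in A$ such that
\begin{equation}\label{eq:half}
\sum_{i:\ y(i)\gs n(i)}\lambda_i\gs\frac12\sum_{i=1}^d\lambda_i .
\end{equation}
\end{theo}

\noindent We apply it to geometric variables that index the upper quantiles of the $Y_i$. Cutting at quantiles, instead of at powers of two, is what makes a tail condition unnecessary.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\va=\delta/144$. Let $N_1,\ldots,N_d$ be independent, with $\P(N_i=j)=2^{-j-1}$ for $j\in\N_0$. Then $\E N_i=1$ and $\P(2^{-N_i}<u)\ls u$ for all $u\gs0$. For $j\in\N_0$ define
\[r_i(j):=\min\{s\gs0:\ \P(Y_i>s)\ls\va2^{-j}\},\qquad q_i(j):=r_i(j)+(1+j/d)\,a(i).\]
The sequence $q_i(j)$ increases to infinity and is bounded below by $a(i)$. Since $q_i>r_i$, we have
\begin{equation}\label{eq:level}
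\P\big(Y_i\gs q_i(j-1)\big)\ls\va2^{1-j}=\frac{\delta}{36}\,\P(N_i=j),\qquad j\gs1.
\end{equation}
For $y\in\N_0^d$ write $r(y)=(r_i(y(i)))_{i\ls d}$ and $q(y)=(q_i(y(i)))_{i\ls d}$.

\smallskip
\noindent\emph{The set $A$.} Let $\xi_1,\ldots,\xi_d$ be Bernoulli variables with mean $\va$, independent of each other and of $N$. For $s\gs0$, the inequality $r_i(j)>s$ implies $\va2^{-j}<\P(Y_i>s)$. Therefore
\[\P\big(\xi_ir_i(N_i)>s\big)\ls\va\,\P\big(2^{-N_i}<\P(Y_i>s)/\va\big)\ls\P(Y_i>s),\]
that is, $Y_i$ stochastically dominates $\xi_ir_i(N_i)$. By Jensen's inequality in $\xi$, and then by independence and the monotonicity of $\varphi$,
\[\va\,\E\varphi(r(N))\ls\E\varphi\big((\xi_ir_i(N_i))_{i\ls d}\big)\ls S.\]
As $q(N)\ls r(N)+(1+\frac1d\sum_iN_i)\,a$ and $\varphi$ is subadditive,
\[\E\varphi(q(N))\ls S/\va+2\varphi(a)=:M.\]
By Markov's inequality, the set $A:=\{y\in\N_0^d:\varphi(q(y))\ls2M\}$ satisfies $\P(N\in A)\gs1/2$.

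\smallskip
\noindent\emph{The cover.} Let $\ccH$ be given by Theorem \ref{thm:disc}. For each $k\in\ccH$ put into $\ccG$ the pair $(x_\ast,W(k))$, where $x_\ast(i)=q_i(k(i)-1)$ for $i\in W(k)$ and $x_\ast(i)=0$ otherwise. Then \eqref{eq:floor} is clear. Since no $W(k)$ is empty, \eqref{eq:small} follows from independence, \eqref{eq:level} and \eqref{eq:cost}.

Suppose that $x\in\R_0^d$ lies outside the union in \eqref{eq:cover}, and let
\[n(i):=\min\{j\in\N_0:\ x(i)<q_i(j)\}.\]
If $k\ls n$, then $x(i)\gs q_i(k(i)-1)$ for all $i\in W(k)$, so $k\notin\ccH$. Given $t\in T$, we may thus use \eqref{eq:half} with $\lambda_i=t_ix(i)$. It gives $y\in A$ such that
\[\frac12\sum_{i=1}^dt_ix(i)\ls\sum_{i:\ y(i)\gs n(i)}t_ix(i)\ls\sum_{i=1}^dt_i\,q_i(y(i))\ls2M.\]
Hence $\varphi(x)\ls4M=576S/\delta+8\varphi(a)$, which proves \eqref{eq:cover}.
\end{proof}

\section{Proof of Theorem \ref{thm:disc}}\label{sec:pdisc}
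The theorem follows from Bessel's inequality and the next lemma. The variables in the lemma may be dependent and may take large negative values.

\begin{lema}\label{lem:key}
Let $w_1,\ldots,w_d$ be bounded real random variables such that
\begin{equation}\label{eq:moments}
\Big|\E\prod_{i\in W}w_i\Big|\ls6^{-|W|}\qquad\text{for every non-empty }W\subset[d].
\end{equation}
Then for every $\lambda\in\R_0^d$, with positive probability,
\[\sum_{i:\ w_i=1}\lambda_i\ls\frac12\sum_{i=1}^d\lambda_i.\]
\end{lema}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
For $i\in[d]$ and $j\in\N_0$ let
\[h_{i,j}:=\1_{\{N_i<j\}}-\frac{\P(N_i<j)}{\P(N_i=j)}\,\1_{\{N_i=j\}} .\]
These variables are bounded and centered, and $h_{i,0}=0$. If $j<j'$, then $h_{i,j}h_{i,j'}=h_{i,j}$, so $h_{i,j}$ and $h_{i,j'}$ are orthogonal. For $j\gs1$,
\[0<\E h_{i,j}^2=\frac{\P(N_i<j)\,\P(N_i\ls j)}{\P(N_i=j)}\ls\frac1{\P(N_i=j)}.\]
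By independence, the products $H_k:=\prod_{i\in W(k)}h_{i,k(i)}$, $k\in\N_0^d$, form an orthogonal system, with $H_0=1$. Define
\[b(k):=\E(H_k\mid N\in A),\qquad \ccH:=\big\{k\neq0:\ |b(k)|>6^{-|W(k)|}\big\}.\]
Bessel's inequality for $g=\1_{\{N\in A\}}/\P(N\in A)$ gives
\[\sum_{k\in\N_0^d}b(k)^2\prod_{i\in W(k)}\P(N_i=k(i))\ls\sum_{k\in\N_0^d}\frac{(\E\, gH_k)^2}{\E H_k^2}\ls\E g^2\ls2 .\]
The term $k=0$ on the left equals $1$, and \eqref{eq:cost} follows.

Now suppose that no $k\in\ccH$ satisfies $k\ls n$, and put $w_i=h_{i,n(i)}$. Let $W\subset[d]$ be non-empty. If $n(i)=0$ for some $i\in W$, then $\prod_{i\in W}w_i=0$. Otherwise this product is $H_k$, where $k$ agrees with $n$ on $W$ and vanishes elsewhere. In that case $W(k)=W$ and $k\ls n$, so $k\notin\ccH$. Thus \eqref{eq:moments} holds under the measure $\P(\,\cdot\mid N\in A)$. Since $N_i<n(i)$ implies $w_i=1$, Lemma \ref{lem:key} provides a value $y\in A$ of $N$ with $\sum_{i:\,y(i)<n(i)}\lambda_i\ls\frac12\sum_i\lambda_i$. This is \eqref{eq:half}.
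\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Relabel the indices so that $\lambda_1\gs\ldots\gs\lambda_d$, and put $\lambda_{d+1}=0$. For $u\in[0,1]^d$, toss $d$ independent coins in order, the $i$-th showing heads with probability $u_i$. Let $R(u)$ be the probability that at some moment there have been more heads than tails. The first such moment is an odd number $2j+1$. At that moment the set $I\subset[2j+1]$ of heads has $j+1$ elements and contains $2j+1$. Hence
\begin{equation}\label{eq:poly}
R(u)=\sum_{0\ls j<d/2}\ \sum_{I\in\mathcal I_j}\ \prod_{i\in I}u_i\prod_{i\in[2j+1]\setminus I}(1-u_i),
\end{equation}
where $\mathcal I_j$ is the family of sets $I$ for which heads first lead at time $2j+1$, and $|\mathcal I_j|\ls4^j$. We regard $R$ as a polynomial on $\R^d$ and evaluate it at $w=(w_1,\ldots,w_d)$. Expanding the last product in \eqref{eq:poly} and using \eqref{eq:moments}, we get
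\[|\E R(w)|\ls\sum_{j\gs0}4^j\Big(\frac16\Big)^{j+1}\Big(1+\frac16\Big)^j=\frac16\sum_{j\gs0}\Big(\frac79\Big)^j=\frac34 .\]
So $R(w)\neq1$ with positive probability. Fix such an outcome and let $J=\{i:w_i=1\}$.

We claim that $|J\cap[m]|\ls m/2$ for every $m\ls d$. If this fails for some $m$, then heads surely lead at time $m$ whenever $u\in[0,1]^d$ and $u_i=1$ for all $i\in J$. Thus $R(u)=1$ for all such $u$. This is a polynomial identity in the variables $(u_i)_{i\notin J}$, so it holds for all their real values. In particular $R(w)=1$, a contradiction.

Summation by parts now gives
\[\sum_{i\in J}\lambda_i=\sum_{m=1}^d(\lambda_m-\lambda_{m+1})\,|J\cap[m]|\ls\sum_{m=1}^d(\lambda_m-\lambda_{m+1})\frac m2=\frac12\sum_{i=1}^d\lambda_i .\qedhere\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMM1} W. Bednorz, R. Martynek and R. Meller, \emph{The suprema of selector processes with the application to positive infinitely divisible processes}, arXiv:2212.14636.

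\bibitem{BMM2} W. Bednorz, R. Martynek and R. Meller, \emph{Small cover approach to the suprema of positive canonical processes}, arXiv preprint, January 2024.

\bibitem{FP} T. Fischer and Y. Person, \emph{Fractional vs.\ expectation thresholds: An exposition of a variation of OpenAI's proof of Talagrand's Conjecture}, arXiv:2612.46441.

\bibitem{Fr} E. Friedgut, \emph{On the measure of intersecting families, uniqueness and stability}, Combinatorica 28 (2008), 503--528.

\bibitem{La} H. O. Lancaster, \emph{The Helmert matrices}, Amer. Math. Monthly 72 (1965), 4--12.

\bibitem{Li} C. Li, \emph{On $p$-spread measures}, arXiv:2609.08967.

\bibitem{OA1} OpenAI, \emph{Talagrand's discrete-convexity conjecture}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{OA2} OpenAI, \emph{Integral and fractional expectation thresholds are equivalent}, preprint, September 2026, \texttt{github.com/openai/math}.

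\bibitem{PP} J. Park and H. T. Pham, \emph{On a conjecture of Talagrand on selector processes and a consequence on positive empirical processes}, Ann. of Math. 199 (2024), 1293--1321.

\bibitem{Ph} H. T. Pham, \emph{A sharp version of Talagrand's selector process conjecture, with applications to rounding fractional covers and Bernoulli Sudakov minoration}, arXiv:2412.03540.

\bibitem{T87} M. Talagrand, \emph{Regularity of Gaussian processes}, Acta Math. 159 (1987), 99--149.

\bibitem{T10} M. Talagrand, \emph{Are many small sets explicitly small?}, Proceedings of the 42nd ACM Symposium on Theory of Computing (2010), 13--36.

\end{thebibliography}

\end{document}
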